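\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\title{Character regularity of finite $p$-groups with bounded character degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

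\begin{abstract}
Let $G$ be a finite $p$-group, and let $p^e$ be the largest degree of an irreducible character of $G$.
A conjecture of Isaacs and Passman (1968) predicts that, if $p>e$, the kernels of the irreducible characters of degree $p^e$
have trivial intersection. We prove this for $p>2e$, with no assumption on the structure of $G$;
the range $e<p\leq 2e$ is left open.
More precisely, we show that the squares of the degrees of these characters add up to at least $(1-e/p)\,|G|$.
For $p>2e+1$, we also obtain the optimal bounds in two theorems of Isaacs and Passman:
$G$ has an abelian subgroup of index at most $p^{2e}$, and either some maximal subgroup of $G$ has no irreducible character of degree $p^e$,
or the center of $G$ has index at most $p^{(e+1)(e+2)/2}$.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $p$ be a prime. All $p$-groups in this article are finite. Given a $p$-group $G$, we write:
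\begin{itemize}
\item $\Irr(G)$ for the set of its irreducible complex characters;
\item $e(G)$ for the integer $e$ such that $p^e$ is the largest of their degrees;
\item $\Omega(G)$ for the intersection of the kernels of the irreducible characters of degree $p^{e(G)}$;
\item $\delta(G)$ for the Plancherel measure of these characters, that is,
$$\delta(G):=\frac{1}{|G|}\sum_{\chi\in\Irr(G),\ \chi(1)=p^{e(G)}}\chi(1)^2.$$
\end{itemize}
The group $G$ is called \textbf{character regular} when $\Omega(G)=1$.
Frobenius reciprocity shows that a subgroup $H$ of index $p^f$ satisfies
\begin{equation}\label{subgroups}
e(G)-f\leq e(H)\leq e(G).
\end{equation}

The study of $p$-groups with a given value of $e(G)$ was begun by Isaacs and Passman in the 1960s.
Here are two of the main results of that period.

\begin{theo}[Isaacs and Passman \cite{IP1}]\label{oldabelian}
Every $p$-group $G$ has an abelian subgroup of index at most $p^{4e(G)}$.
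\end{theo}

\begin{theo}[{see \cite[Theorem 12.11]{Isaacs} and Passman \cite{Passman66}}]\label{oldcenter}
Let $p$ be odd, and let $G$ be a $p$-group with $e:=e(G)\in\{1,2\}$. Assume that no maximal subgroup $H$ of $G$ satisfies $e(H)=e-1$.
Then $|G:Z(G)|\leq p^3$ if $e=1$, and $|G:Z(G)|\leq p^6$ if $e=2$.
\end{theo}

Passman observed in \cite{Passman66} that additional groups occur when $p=e=2$, and he expected the primes $p\leq e$ to be exceptional in general.
The following conjecture gives a precise form to the idea that the other primes are well behaved.

\begin{conj}[Isaacs and Passman \cite{IP2}]\label{IPconj}
If $p>e(G)$, then $G$ is character regular.
\end{conj}

Special cases are proved in \cite{IP2}. The problem is the first of the three open problems in Passman's survey \cite{Passman10}.

Examples are most easily described through Lie algebras. A Lie algebra $\g$ over $\F_p$ of nilpotency class less than $p$ defines a $p$-group.
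The character degrees of this group are the numbers $p^{r/2}$, where $r$ ranges over the ranks of the alternating forms
$$B_\nu : (x,y)\mapsto \nu([x,y]),$$
$\nu$ being a linear form on $\g$ (see Section \ref{smallclass}).
Take $p$ odd, $1\leq e\leq p$, and pairwise non-collinear vectors $z_1,\dots,z_e$ in a plane $W$ over $\F_p$.
Adjoin to $W$ basis vectors $x_1,y_1,\dots,x_e,y_e$, with $[x_i,y_i]=z_i$ as the only non-zero brackets.
The form $B_\nu$ has rank $2e$ exactly when $\nu$ vanishes at none of the $z_i$. Hence the resulting group satisfies $e(G)=e$ and
\begin{equation}\label{example}
\delta(G)=\frac{(p-1)(p+1-e)}{p^2}=1-\frac ep+\frac{e-1}{p^2}\cdot
\end{equation}
If $e=p$, the one line of $W$ that contains no $z_i$ is included in $\Omega(G)$.
So the hypothesis of Conjecture \ref{IPconj} cannot be weakened.

\subsection{Main results}

Our main theorem proves Conjecture \ref{IPconj} up to a factor of two in the hypothesis.

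\begin{theo}\label{mainregular}
Let $G$ be a $p$-group, and set $e:=e(G)$. If $p>2e$, then
$$\delta(G)\geq 1-\frac ep,$$
and $G$ is character regular.
\end{theo}

By \eqref{example}, the inequality is accurate to within $(e-1)/p^2$.
Theorem \ref{mainregular} settles the conjecture for all but finitely many primes, for each value of $e$.
We know of no earlier result that does so.
We do not prove the conjecture in full: in the range $e<p\leq 2e$ we only obtain the following easy case.

\begin{prop}\label{classlessp}
Conjecture \ref{IPconj} holds for the groups of nilpotency class less than $p$.
\end{prop}

The difficulty is that $e(G)$ does not bound the class of $G$: there are groups of arbitrarily large class with an abelian maximal subgroup.
The next result removes this difficulty at the price of passing to a subgroup.

\begin{theo}\label{mainreduction}
Let $G$ be a $p$-group, and set $e:=e(G)$. If $p>2e$, then $G$ has a subgroup $K$, of index $p^f$ say,
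such that $e(K)=e-f$ and $K$ has class at most $2(e-f)+1$.
\end{theo}

From it we shall derive the optimal forms of Theorems \ref{oldabelian} and \ref{oldcenter} for large primes.

\begin{theo}\label{mainstructure}
Let $G$ be a $p$-group, and set $e:=e(G)$. Assume that $p>2e+1$.
\begin{enumerate}[(a)]
\item The group $G$ has an abelian subgroup of index at most $p^{2e}$.
\item Either some maximal subgroup $H$ of $G$ satisfies $e(H)=e-1$, or
$$|G:Z(G)|\leq p^{(e+1)(e+2)/2}.$$
\end{enumerate}
\end{theo}

For $e=1$ and $e=2$, part (b) gives back the exponents $3$ and $6$ of Theorem \ref{oldcenter}.

The following examples, in which $e\geq 1$ and $p>2e+1$, show that the bounds in the last two theorems are attained.
We use the fact that, when the radicals of the forms $B_\nu$ of greatest rank generate $\g$,
every maximal subgroup $H$ satisfies $e(H)=e(G)$ (Lemma \ref{maximalsubgroup}).

\begin{itemize}
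\item The free Lie algebra of class $2$ on $2e+1$ generators gives a group with $e(G)=e$ whose abelian subgroups all have index at least $p^{2e}$.
For $e=1$ it also attains the bound in (b).

\item Let $e\geq 2$, let $U:=\F_p^{e+1}$, and let $\mathcal A$ be the space of alternating forms on $U$.
Take $\g:=U\oplus\mathcal A\oplus U^*$, with $[u,\omega]:=\omega(u,-)$ as the only non-zero brackets.
The non-zero forms $B_\nu$ are indexed by the non-zero vectors $v\in U$. They have rank $2e$ and radical
$\F_p v\oplus\{\omega : \omega(v,-)=0\}\oplus U^*$. These radicals span $\g$, and the center $U^*$ has codimension $(e+1)(e+2)/2$.

\item Let $\g$ consist of the trace zero $2$ by $2$ matrices over $t\F_p[t]/(t^{2e+2})$ with even diagonal entries and odd off-diagonal entries.
It has dimension $3e+2$ and class $2e+1$. The coefficient of $t^{2e+2}$ in $\tr(XY)$, computed on lifts, is a non-degenerate invariant form.
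So the radicals of the forms $B_\nu$ are the centralizers of the elements of $\g$.
If $X$ has valuation $k$, its centralizer contains the matrices $t^{2j}X$ and all those of valuation at least $2e+2-k$, and hence has dimension at least $e+2$.
Equality holds for $X=t\left[\begin{smallmatrix}0&a\\ b&0\end{smallmatrix}\right]$ with $ab\neq 0$, and these matrices generate $\g$.
Thus $e(G)=e$, and Theorem \ref{mainreduction} holds only with $K=G$.
\end{itemize}

The last example explains the factor two in Theorem \ref{mainregular}: our proof applies the Lazard correspondence to $K$, whose class can reach $2e+1$.

\subsection{Main strategy}

Suppose first that $\g$ is a Lie algebra over $\F_p$ and that the forms $B_\nu$ have rank at most $2e$.
A non-zero Pfaffian of size $2e$ is a polynomial of degree $e$ in $\nu$, and so it vanishes on a proportion at most $e/p$ of the points.
This is the estimate that we want to extend to a group of arbitrary class.

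Such a group has no Lie ring. However, its action on an abelian normal subgroup $A$ can be linearized as long as that action has length at most $p$.
Let $p^\rho$ be the greatest size of an orbit on the characters of $A$; note that $\rho\leq e$. There are two possibilities.

It may happen that every maximal subgroup of $G$ still has an orbit of size $p^\rho$. We then show that the action has length at most $\rho+1$.
If $A$ was chosen as large as possible, it follows that $A$ is self-centralizing and that $G$ has class at most $2\rho+1$.

Otherwise, some maximal subgroup includes the stabilizers of most characters of $A$, and most of its irreducible characters induce irreducibly to $G$.
We replace $G$ with that subgroup, enlarge $A$, and start again.

Each step of this descent discards a proportion up to $e/p$ of the characters, and there can be $e$ steps.
Adding up these losses would only give the theorem for $p$ of the order of $e^2$.
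The key point, Proposition \ref{nested}, is that the total loss is still at most $e/p$.
Its proof uses sums of kernels instead of Pfaffians, so that it applies to abelian groups of any exponent.

\subsection{Structure of the article}

Section \ref{familysection} contains the results on families of homomorphisms with bounded rank.
In Section \ref{linearsection}, we recall the orbit method and we bound the class of a group in which the descent stops.
Theorems \ref{mainregular} and \ref{mainreduction} are proved together in Section \ref{mainsection},
and Theorem \ref{mainstructure} is proved in Section \ref{structuresection}.

\section{Families of homomorphisms with bounded rank}\label{familysection}

\subsection{Conventions}

In this section, all groups are abelian $p$-groups, written additively.
We set $\ell(V):=\log_p|V|$ and $\widehat V:=\Hom(V,\Q/\Z)$.
The \textbf{rank} of a homomorphism $T$ is $\rk T:=\ell(\im T)$.
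A \textbf{family} is an additive map $\nu\mapsto T_\nu$ from a group $\Lambda$ to $\Hom(V,W)$.
Its \textbf{upper-rank} is the greatest value of $\rk T_\nu$.

An alternating form $B : V\times V\rightarrow\Q/\Z$ is also viewed as a homomorphism from $V$ to $\widehat V$.
Its kernel is the radical $\Rad B$, its image is the annihilator of $\Rad B$, and its rank is even.
For a subgroup $X$ of $V$, we write $BX$ for the image of $X$ in $\widehat V$, and $B^X$ for the restriction of the form to $X\times X$.

\begin{lemma}\label{restriction}
Let $B$ be an alternating form of rank $2d$ on $V$, let $X$ be a subgroup of $V$, and set $2h:=\rk B^X$.
Then $\ell(BX)\leq d+h$. Moreover, $h=d$ if and only if $X+\Rad B=V$.
\end{lemma}

\begin{proof}
After factoring out $\Rad B$, we may assume that $B$ is non-degenerate. Then $\ell(BX)=\ell(X)$ and
$$0\leq\ell(X)-2h=\ell(X\cap X^\perp)\leq\ell(X^\perp)=2d-\ell(X).$$
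Both statements follow.
\end{proof}

\subsection{The pencil lemma}

Our first lemma is a variant of the linear independence of eigenspaces.

\begin{lemma}\label{pencil}
Let $\alpha,\beta\in\Hom(V,W)$, and let $s_1,\dots,s_k$ be distinct elements of $\{0,\dots,p-1\}$.
For each $j$, let $K_j$ be a subgroup of $\Ker(\alpha+s_j\beta)$, and set $X_j:=K_1+\cdots+K_j$ (with $X_0:=0$).
If $\ell(K_k)>\ell(\Ker\beta)$, then $\beta X_k\neq\beta X_{k-1}$.
\end{lemma}

\begin{proof}
For $j<k$ we have $(\alpha+s_k\beta)K_j=(s_k-s_j)\beta K_j=\beta K_j$. Hence $(\alpha+s_k\beta)X_k=\beta X_{k-1}$.
If this group were equal to $\beta X_k$, the restrictions of $\alpha+s_k\beta$ and of $\beta$ to $X_k$ would have kernels of the same order.
Yet the first kernel includes $K_k$, and the second one is included in $\Ker\beta$.
\end{proof}

For vector spaces, the next result is an instance of the Schwartz--Zippel lemma.

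\begin{cor}\label{SZ}
\begin{enumerate}[(a)]
\item Given $\alpha,\beta\in\Hom(V,W)$, at most $\rk\beta$ integers $s\in\{0,\dots,p-1\}$ satisfy $\rk(\alpha+s\beta)<\rk\beta$.
\item In a family with upper-rank $r$, the proportion of those $\nu\in\Lambda$ for which $\rk T_\nu=r$ is at least $1-r/p$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $s_1,\dots,s_k$ be the integers in (a), and take $K_j:=\Ker(\alpha+s_j\beta)$.
By Lemma \ref{pencil}, the subgroups $\beta X_0,\dots,\beta X_k$ of $\im\beta$ are strictly increasing. Hence $k\leq\rk\beta$.

For (b), fix $\lambda$ with $\rk T_\lambda=r$. If $\mu\in\Lambda$ and $s\in\{0,\dots,p-1\}$ are independent and uniformly distributed,
then $\mu+s\lambda$ is uniformly distributed in $\Lambda$. It remains to apply (a) to each pair $(T_\mu,T_\lambda)$.
\end{proof}

\subsection{The Flanders lemma}

For vector spaces, the following result is due to Flanders \cite{Flanders}.

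\begin{lemma}\label{Flanders}
Consider a family with upper-rank $r<p-1$, and let $\lambda$ satisfy $\rk T_\lambda=r$. Then
$$\forall\nu\in\Lambda,\quad T_\nu(\Ker T_\lambda)\subset\im T_\lambda.$$
In particular, if the $T_\nu$ are alternating forms, then $\Rad T_\lambda$ is totally isotropic for all of them.
\end{lemma}

\begin{proof}
Assume that $u\in\Ker T_\lambda$ and $T_\nu u\notin\im T_\lambda$.
Replacing $u$ with a multiple, we may assume that $pT_\nu u\in\im T_\lambda$.
On $V\oplus\langle u\rangle$, define
$$\alpha(v,w):=T_\nu v\quad\text{and}\quad\beta(v,w):=T_\lambda v+T_\nu w.$$
Then $\rk\beta=r+1$. On the other hand, $(\alpha+s\beta)(v,w)=T_{\nu+s\lambda}(v+sw)$, so that $\rk(\alpha+s\beta)\leq r$ for every integer $s$.
Corollary \ref{SZ} yields $p\leq r+1$, a contradiction.
\end{proof}

\subsection{Nested families}

We now control several ranks at once.

\begin{prop}\label{nested}
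Let $V_0\subset\cdots\subset V_f=V$ be a chain of subgroups.
For each $i$, let $(T^i_\nu)_{\nu\in\Lambda}$ be a family of homomorphisms defined on $V_i$, and set $R_i(\nu):=\Ker T^i_\nu$. Assume that:
\begin{enumerate}[(i)]
\item Each $B_\nu:=T^f_\nu$ is an alternating form on $V$;
\item There are non-negative integers $c_0,\dots,c_{f-1}$ such that, for all $i<f$ and all $\nu$,
$R_i(\nu)$ is a subgroup of index at most $p^{c_i}$ in $V_i\cap R_{i+1}(\nu)$.
\end{enumerate}
Say that $\nu$ \textbf{dominates} $\lambda$ when $\rk T^i_\nu\geq\rk T^i_\lambda$ for all $i$.
Fix $\lambda\in\Lambda$, and set
$$N:=\tfrac12\rk B_\lambda+c_0+\cdots+c_{f-1}.$$
Then, for every $\mu\in\Lambda$, there are at most $N$ integers $s\in\{0,\dots,p-1\}$ for which $\mu+s\lambda$ does not dominate $\lambda$.
In particular, the proportion of the elements of $\Lambda$ that dominate $\lambda$ is at least $1-N/p$.
\end{prop}

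\begin{proof}
Let $s_1,\dots,s_k$ be the integers in question, with $k\geq 1$. For each $j$, choose an index $i_j$ such that
$$K_j:=R_{i_j}(\mu+s_j\lambda)\quad\text{satisfies}\quad\ell(K_j)>\ell\bigl(R_{i_j}(\lambda)\bigr).$$
We number the integers so that $i_1\leq\cdots\leq i_k$, and we set $X_j:=K_1+\cdots+K_j\subset V_{i_j}$.
By (ii), we have $K_j\subset R_i(\mu+s_j\lambda)$ for all $i\geq i_j$.
For a subgroup $X$ of $V_i$, set $r_i(X):=\ell(T^i_\lambda X)$. Again by (ii),
\begin{equation}\label{shift}
r_i(X)\leq r_{i+1}(X)+c_i\quad\text{if $i<f$.}
\end{equation}

\vskip 2mm
\noindent\textbf{Step 1: Orthogonality.}\\
We have $K_j\subset\Rad B_{\mu+s_j\lambda}$. Hence, for $j\neq j'$, the form $(s_j-s_{j'})B_\lambda$ vanishes on $K_j\times K_{j'}$, and so does $B_\lambda$.
Set $2h_j:=\rk B_\lambda^{K_j}$ and $h:=h_1+\cdots+h_k$. Then $B_\lambda^{X_k}$ has rank $2h$, and Lemma \ref{restriction} gives
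\begin{equation}\label{top}
r_f(X_k)\leq\tfrac12\rk B_\lambda+h.
\end{equation}

\vskip 2mm
\noindent\textbf{Step 2: The increments.}\\
Set $\Delta_j:=r_{i_j}(X_j)-r_{i_j}(X_{j-1})$.
Lemma \ref{pencil}, applied to $T^{i_j}_\mu$, $T^{i_j}_\lambda$ and $K_1,\dots,K_j$, shows that $\Delta_j\geq 1$.
Besides, with $Y:=X_{j-1}+R_{i_j}(\lambda)$, we have $\Delta_j=\ell\bigl(K_j/(K_j\cap Y)\bigr)$.
The group $Y$ is $B_\lambda$-orthogonal to $K_j$, by Step 1 and because $R_{i_j}(\lambda)\subset\Rad B_\lambda$. Hence $\Delta_j\geq 2h_j$.
Altogether,
$$\Delta_j\geq\max(1,2h_j)\geq 1+h_j.$$

\vskip 2mm
\noindent\textbf{Step 3: Summation.}\\
Using \eqref{shift} at most once for each $i$, and then \eqref{top}, we find
\begin{align*}
k+h\leq\sum_{j=1}^k\Delta_j&=r_{i_k}(X_k)+\sum_{j=1}^{k-1}\bigl(r_{i_j}(X_j)-r_{i_{j+1}}(X_j)\bigr)\\
&\leq r_f(X_k)+c_0+\cdots+c_{f-1}\leq N+h.
\end{align*}
Thus $k\leq N$. The last statement follows by averaging over $\mu$, as in Corollary \ref{SZ}.
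\end{proof}

\section{Linearization results}\label{linearsection}

\subsection{Groups of class less than $p$}\label{smallclass}

We need two classical results. The first one is the Lazard correspondence \cite{Lazard} (see also \cite[Chapter 10]{Khukhro}).
A $p$-group $G$ of class less than $p$ carries a structure of Lie ring $\g$, of the same class, from which the product is recovered by the Baker--Campbell--Hausdorff formula.
Conversely, every nilpotent Lie ring of $p$-power order and class less than $p$ arises in this way.
The subgroups of $G$ are the Lie subrings of $\g$, and $Z(G)$ is the center of $\g$.
On an abelian subgroup, the addition coincides with the product. Conjugation by $x$ is the map $\exp(\ad x)$.

The second one is the orbit method \cite{Kazhdan,BS,GS}.
We identify each $\nu\in\widehat\g$ with the character $x\mapsto\exp(2\pi i\nu(x))$ of the additive group of $\g$, and we set $B_\nu(x,y):=\nu([x,y])$.

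\begin{theo}\label{orbitmethod}
Let $G$ be a $p$-group of class less than $p$.
For $\nu\in\widehat\g$, with $G$-orbit $\mathcal O$, the function
$$\theta_\nu:=|\mathcal O|^{-1/2}\sum_{\xi\in\mathcal O}\xi$$
is an irreducible character of $G$. This defines a bijection from the set of orbits onto $\Irr(G)$. Moreover,
$\theta_\nu(1)^2=|\mathcal O|=p^{\rk B_\nu}$.
\end{theo}

In particular, the family $(B_\nu)$ has upper-rank $2e(G)$, and $\theta_\nu$ lies over the restriction of $\nu$ to any abelian subgroup.

\begin{lemma}\label{maximalsubgroup}
Let $G$ be a $p$-group of class less than $p$, and let $H$ be a maximal subgroup of $G$.
Then $e(H)=e(G)$ if and only if $\Rad B_\nu\not\subset H$ for some form $B_\nu$ of rank $2e(G)$.
\end{lemma}

\begin{proof}
Every additive character of the Lie ring of $H$ extends to $\g$. Hence $2e(H)$ is the greatest rank of the forms $B_\nu^H$.
The conclusion follows from the second statement of Lemma \ref{restriction}.
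\end{proof}

\begin{proof}[Proof of Proposition \ref{classlessp}]
Set $e:=e(G)<p$, and assume that $\Omega(G)\neq 1$. Being normal, $\Omega(G)$ contains a central element $z\neq 1$.
By Theorem \ref{orbitmethod}, $\nu(z)=0$ whenever $\rk B_\nu=2e$.
Choose $\lambda$ with $\rk B_\lambda=2e$, and $\mu$ with $\mu(z)\neq 0$.
Proposition \ref{nested}, with $f=0$, yields an integer $s$ such that $\rk B_{\mu+s\lambda}=2e$.
Yet $(\mu+s\lambda)(z)=\mu(z)\neq 0$.
\end{proof}

\subsection{Short subgroups}\label{shortsection}

Let $G$ be an arbitrary $p$-group and $A$ an abelian normal subgroup of $G$, which we write additively.
Denote by $\bar g\in\End(A)$ the conjugation by $g\in G$.
The maps $\bar g-1$ span a nilpotent subring $J$ of $\End(A)$, and $J^kA=[A,G,\dots,G]$, with $k$ copies of $G$.
For a subgroup $H$ of $G$ and for $\nu\in\widehat A$, we write $H_\nu$ for the stabilizer of $\nu$ in $H$, and we set
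$$\rho_A(H):=\max_{\nu\in\widehat A}\ \log_p|H:H_\nu|.$$
By Clifford's theorem, an irreducible character of $G$ that lies over $\nu$ has degree at least $|G:G_\nu|$. Hence $\rho_A(G)\leq e(G)$.

\begin{Def}
We say that:
\begin{itemize}
\item $A$ is a \textbf{short subgroup} of $G$ when $J^p=0$;
\item A character $\nu\in\widehat A$ is \textbf{$G$-generic} when $|G:G_\nu|=p^{\rho_A(G)}$;
\item A maximal subgroup $H$ of $G$ is \textbf{$A$-reducing} when $\rho_A(H)<\rho_A(G)$.
\end{itemize}
Thus short subgroups are always abelian and normal.
\end{Def}

\begin{lemma}\label{induction}
Let $H$ be an $A$-reducing maximal subgroup of $G$, and let $\nu\in\widehat A$ be $G$-generic.
Then $A\subset G_\nu\subset H$, and every $\theta\in\Irr(H)$ that lies over $\nu$ induces irreducibly to $G$.
\end{lemma}

\begin{proof}
If $G_\nu\not\subset H$, then $G=HG_\nu$, so that $\nu$ has the same orbit under $H$ as under $G$. This contradicts $\rho_A(H)<\rho_A(G)$.
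Hence $G_\nu=H_\nu$. By the Clifford correspondence \cite[Theorem 6.11]{Isaacs}, $\theta$ is induced from an irreducible character of $G_\nu$ that lies over $\nu$,
and that character induces irreducibly to $G$.
\end{proof}

Assume now that $A$ is short. The exponential and logarithm series, truncated in degree $p-1$, are inverse bijections between $J$ and $1+J$.
They identify $1+J$ with the group attached by Lazard to the Lie ring $J$. Therefore, if we set
$$D_g:=\sum_{k=1}^{p-1}\frac{(-1)^{k-1}}{k}\,(\bar g-1)^k\quad\text{and}\quad L_A(H):=\{D_g\mid g\in H\},$$
then $L_A(H)$ is a Lie subring of $J$, of order $|H:C_H(A)|$, for every subgroup $H$ of $G$.
As $D_g$ is the product of $\bar g-1$ with an invertible polynomial in $\bar g$, we have
$$g\in G_\nu\iff\nu D_g=0,$$
where $\nu D_g$ stands for $\nu\circ D_g$. It follows that $\log_p|H:H_\nu|$ is the rank of the homomorphism
\begin{equation}\label{orbitmap}
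L_A(H)\longrightarrow\widehat A,\quad X\longmapsto\nu X.
\end{equation}
These homomorphisms form a family indexed by $\nu\in\widehat A$, with upper-rank $\rho_A(H)$. Corollary \ref{SZ} gives the next result.

\begin{lemma}\label{genericproportion}
If $A$ is a short subgroup of $G$, the proportion of $G$-generic elements in $\widehat A$ is at least $1-\rho_A(G)/p$.
\end{lemma}

\subsection{A bound on the class}

The next proof adapts the use of two-step centralizers by Leedham-Green, Neumann and Wiegold \cite{LNW} in their comparison of breadth and class.

\begin{prop}\label{length}
Let $A$ be a short subgroup of $G$, and set $\rho:=\rho_A(G)$.
Assume that $p>2\rho$ and that $G$ has no $A$-reducing maximal subgroup. Then $J^{\rho+1}=0$.
\end{prop}

\begin{proof}
If $\rho=0$, then $G$ centralizes $A$ and $J=0$. Assume that $\rho\geq 1$, so that $\rho<p-1$.
Set $L:=L_A(G)$, $M_0:=M:=\widehat A$ and $M_j:=MJ^j$ for $j\geq 1$.
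Denote by $\rho_j$ the upper-rank of the family of maps
$$L\longrightarrow M/M_j,\quad X\longmapsto\nu X+M_j\qquad(\nu\in M).$$
Then $0\leq\rho_j\leq\rho$. We shall prove that $\rho_{j+1}>\rho_j$ whenever $j\geq 1$ and $M_j\neq 0$.
This will force $M_{\rho+1}=0$, that is, $J^{\rho+1}=0$.

Let $j\geq 1$ with $M_j\neq 0$. Then $M_j\neq M_{j+1}$, and so $G$ acts non-trivially on $M_{j-1}/M_{j+1}$.
Choose a maximal subgroup $H$ that includes the kernel of this action. By assumption, $\rho_A(H)=\rho$.
Since $\rho+\rho_j<p$, two applications of Corollary \ref{SZ} give a single $\nu\in M$ such that
$$|H:H_\nu|=p^\rho\quad\text{and}\quad\ell\bigl((\nu L+M_j)/M_j\bigr)=\rho_j.$$
The first equality shows that $\nu$ is $G$-generic and has the same orbit under $H$ as under $G$. Hence we can choose $g\in G_\nu\setminus H$.

As $\nu D_g=0$, Lemma \ref{Flanders} applied to the family \eqref{orbitmap} for $G$ yields $MD_g\subset\nu L$.
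As $g\notin H$ and $D_g\equiv\bar g-1$ modulo $J^2$, some $\xi\in M_{j-1}$ satisfies $\xi D_g\in M_j\setminus M_{j+1}$.
Therefore $\nu L\cap M_j\not\subset M_{j+1}$, and
$$\rho_{j+1}\geq\ell\bigl((\nu L+M_{j+1})/M_{j+1}\bigr)>\ell\bigl((\nu L+M_j)/M_j\bigr)=\rho_j.\qedhere$$
\end{proof}

\begin{cor}\label{classbound}
Under the assumptions of Proposition \ref{length}, assume also that $A$ is maximal among the short subgroups of $G$.
Then $G$ has class at most $2\rho+1$.
\end{cor}

\begin{proof}
Suppose that $C_G(A)\neq A$. Then $G$ has a normal subgroup $A^*$ with $A\subset A^*\subset C_G(A)$ and $|A^*:A|=p$.
It is abelian and satisfies $[A^*,G]\subset A$. Since $J^{\rho+1}=0$ and $\rho+2\leq p$, it is short. This contradicts the maximality of $A$.

Hence $G/A$ embeds in $1+J$, which has class at most $\rho$.
Thus $\gamma_{\rho+1}(G)\subset A$, and $\gamma_{2\rho+2}(G)\subset J^{\rho+1}A$ is trivial.
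\end{proof}

\section{Proof of Theorems \ref{mainregular} and \ref{mainreduction}}\label{mainsection}

Let $G$ be a $p$-group with $e:=e(G)$ and $p>2e$.
The irreducible characters of degree $p^e$ are characters of $G/\Omega(G)$, whence $\delta(G)\leq 1/|\Omega(G)|$.
As $1-e/p>1/2$, character regularity will follow from the lower bound on $\delta(G)$.

We construct subgroups
$$A_0\subset A_1\subset\cdots\subset A_f\subset G_f\subset\cdots\subset G_1\subset G_0=G.$$
Start from a maximal short subgroup $A_0$ of $G_0:=G$.
If $G_i$ has an $A_i$-reducing maximal subgroup, choose one and call it $G_{i+1}$.
By Lemma \ref{induction} it includes $A_i$, which is then a short subgroup of $G_{i+1}$.
Extend $A_i$ to a maximal short subgroup $A_{i+1}$ of $G_{i+1}$.
The process ends at an index $f$ for which $G_f$ has no $A_f$-reducing maximal subgroup.

Set $\rho:=\rho_{A_f}(G_f)$ and $d:=e(G_f)$. By \eqref{subgroups}, we have $\rho\leq d\leq e$ and $\rho_{A_i}(G_i)\leq e(G_i)\leq e$ for all $i$.
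Hence:
\begin{itemize}
\item[(P1)] The group $G_f$ has class at most $2\rho+1\leq 2d+1$, by Corollary \ref{classbound};
\item[(P2)] For each $i$, the proportion of $G_i$-generic elements in $\widehat{A_i}$ is at least $1-e/p$, by Lemma \ref{genericproportion}.
\end{itemize}
It remains to prove that
$$d=e-f\quad\text{and}\quad\delta(G)\geq 1-\frac ep\cdot$$
Theorem \ref{mainreduction} will then hold with $K:=G_f$.
We shall use the fact that restricting characters from an abelian group to a subgroup preserves the uniform distribution.

\subsection{Case 1: $\rho=e$}

Here $d=e$. Suppose that $f\geq 1$. By (P2) and since $1-e/p>1/2$, some $G_f$-generic $\nu\in\widehat{A_f}$ has a $G_{f-1}$-generic restriction to $A_{f-1}$.
An irreducible character of $G_f$ over $\nu$ has degree at least $p^e$, and by Lemma \ref{induction} it induces irreducibly to $G_{f-1}$.
This contradicts $e(G_{f-1})\leq e$.

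Hence $f=0$. The regular character of $G$ is the sum of the induced characters $\nu^G$ for $\nu\in\widehat{A_0}$, and these all have the same degree.
When $\nu$ is $G$-generic, every irreducible constituent of $\nu^G$ has degree $p^e$. By (P2), we conclude that $\delta(G)\geq 1-e/p$.

\subsection{Case 2: $\rho<e$}

By (P1), the class of $G_f$ is at most $2e-1$, and so it is less than $p$.
Let $\g$ be the Lie ring of $G_f$. We use the notation $B_\nu$ and $\theta_\nu$ of Section \ref{smallclass}, for $\nu\in\Lambda:=\widehat\g$.
Each $A_i$ is an additive subgroup of $\g$.

Given $0\leq j\leq f$, we say that $\nu\in\Lambda$ is \textbf{$j$-good} when $\rk B_\nu=2d$ and
the restriction of $\nu$ to $A_i$ is $G_i$-generic for every $i$ with $j\leq i<f$.

\begin{claim}\label{goodinduces}
If $\nu$ is $j$-good, then $\theta_\nu$ induces an irreducible character of $G_j$, and $e(G_j)=d+f-j$.
\end{claim}

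\begin{proof}
Let $j\leq i<f$, and assume that $\theta_\nu^{G_{i+1}}$ is irreducible. This character lies over $\theta_\nu$, and hence over the restriction of $\nu$ to $A_i$.
By Lemma \ref{induction}, $\theta_\nu^{G_i}$ is irreducible.
By downward induction, $\theta_\nu^{G_j}$ is irreducible. Its degree is $p^{d+f-j}$, and $e(G_j)\leq d+f-j$ by \eqref{subgroups}.
\end{proof}

\begin{claim}\label{onegood}
If some $\lambda\in\Lambda$ is $j$-good, then the proportion of $j$-good elements in $\Lambda$ is at least $1-e/p$.
\end{claim}

\begin{proof}
We apply Proposition \ref{nested} to the chain $V_j\subset\cdots\subset V_f$, where $V_i:=A_i$ for $i<f$, and $V_f:=\g$.
Take $T^f_\nu:=B_\nu$. For $i<f$, let $T^i_\nu$ send $a\in A_i$ to the character $X\mapsto\nu(Xa)$ of $L_{A_i}(G_i)$.
This map is dual to \eqref{orbitmap}, so the two have the same rank.
Hence $\rk T^i_\nu$ is greatest exactly when the restriction of $\nu$ to $A_i$ is $G_i$-generic.
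It follows that the elements that dominate $\lambda$ are precisely the $j$-good ones.

Let us check assumption (ii). For every $i$, we have
$$R_i(\nu)=\{a\in V_i : \ \nu(D_ga)=0\ \text{for all $g\in G_i$}\},$$
where $D_g$ is the truncated logarithm of the conjugation by $g$ on $V_i$. This includes the case $i=f$, in which $D_g=\ad g$.
For $i<f$ and $g\in G_{i+1}$, the map $D_g$ on $V_{i+1}$ restricts to the map $D_g$ on $V_i$.
Therefore $R_i(\nu)$ and $V_i\cap R_{i+1}(\nu)$ are the respective annihilators of $L_{A_i}(G_i)$ and $L_{A_i}(G_{i+1})$ under the pairing $(X,a)\mapsto\nu(Xa)$.
The second Lie ring has index at most $p$ in the first one, so (ii) holds with $c_i=1$.

The resulting integer $N$ is $d+f-j$. By Claim \ref{goodinduces}, it equals $e(G_j)$, which is at most $e$.
\end{proof}

\begin{claim}\label{allgood}
The proportion of $0$-good elements in $\Lambda$ is at least $1-e/p$.
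\end{claim}

\begin{proof}
There is an $f$-good element, by the definition of $d$. Let $j<f$, and assume that there is a $(j+1)$-good element.
By Claim \ref{onegood}, more than half of the elements of $\Lambda$ are $(j+1)$-good.
By (P2), more than half of them have a $G_j$-generic restriction to $A_j$. Hence some element is $j$-good.
By downward induction there is a $0$-good element, and we apply Claim \ref{onegood} once more.
\end{proof}

Claims \ref{goodinduces} and \ref{allgood} show that $e=d+f$.
Let $\Theta$ be the set of the characters $\theta\in\Irr(G_f)$ of degree $p^d$ that induce irreducibly to $G$.
The regular character of $G$ is $\sum_{\theta\in\Irr(G_f)}\theta(1)\,\theta^G$, and the terms with $\theta\in\Theta$ are multiples of irreducible characters of degree $p^e$.
Hence
$$\delta(G)\geq\frac1{|G|}\sum_{\theta\in\Theta}\theta(1)\,\theta^G(1)=\frac1{|G_f|}\sum_{\theta\in\Theta}\theta(1)^2.$$
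By Theorem \ref{orbitmethod}, the right-hand side is the proportion of those $\nu\in\Lambda$ for which $\theta_\nu\in\Theta$.
By Claims \ref{goodinduces} and \ref{allgood}, this proportion is at least $1-e/p$.

Theorems \ref{mainregular} and \ref{mainreduction} are proved.

\section{Proof of Theorem \ref{mainstructure}}\label{structuresection}

Let $G$ be a $p$-group with $e:=e(G)$ and $p>2e+1$. We may assume that $e\geq 1$.
Take a subgroup $K$, of index $p^f$, as in Theorem \ref{mainreduction}.
Its class is less than $p$, and we denote its Lie ring by $\g$.

\subsection{Proof of part (a)}

We follow the argument of Duflo and Vergne \cite{DV} for Lie algebras.
Choose $\lambda\in\widehat\g$ with $\rk B_\lambda=2(e-f)$, and set $R:=\Rad B_\lambda$.
By Lemma \ref{Flanders}, every $\nu\in\widehat\g$ vanishes on $[R,R]$.
Hence $R$ is an abelian Lie subring of $\g$, that is, an abelian subgroup of $K$. Its index in $G$ is $p^{2(e-f)+f}\leq p^{2e}$.

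\subsection{Reduction of part (b) to alternating forms}

Assume that $e(H)=e$ for every maximal subgroup $H$ of $G$.
If $f\geq 1$, then \eqref{subgroups} shows that a maximal subgroup $H\supset K$ satisfies $e(H)\leq e(K)+f-1=e-1$. Hence $K=G$.

Let $S$ be the sum of the radicals of the forms $B_\nu$ of rank $2e$.
It is invariant under conjugation, and hence under each map $\ad x$. So it is a subgroup of $G$.
By Lemma \ref{maximalsubgroup}, it lies in no maximal subgroup, whence $S=\g$.
The intersection of all the radicals is $Z(G)$. Thus part (b) follows from the next result, applied to $\g/Z(G)$.

\begin{prop}\label{primitive}
Let $(B_\nu)_{\nu\in\Lambda}$ be a family of alternating forms on an abelian $p$-group $V$, with upper-rank $2e>0$ and $p>2e+1$.
Assume that the radicals of the forms of rank $2e$ span $V$, and that the intersection of all the radicals is zero. Then
$$\ell(V)\leq\frac{(e+1)(e+2)}2\cdot$$
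\end{prop}

This is an alternating analogue of the bound of Atkinson and Lloyd \cite{AL} on the size of primitive spaces of matrices with bounded rank.

\subsection{Proof of Proposition \ref{primitive}}

Call a subset of $\Lambda$ \textbf{large} when it contains a proportion at least $1-e/p$ of $\Lambda$. Any two large sets meet.
For a subgroup $X$ of $V$, set $d(X):=\max_\nu\ell(B_\nu X)$.

\begin{claim}\label{flag}
Given a chain of subgroups of $V$, the set of those $\nu$ such that $\ell(B_\nu X)=d(X)$ for every member $X$ of the chain is large.
\end{claim}

\begin{proof}
We may assume that the chain ends with $V$. Apply Proposition \ref{nested} to the restrictions of the maps $B_\nu : V\rightarrow\widehat V$, with all the $c_i$ equal to $0$.
Every element of $\Lambda$ is dominated by the members of a large set. So any two elements are dominated by a common one,
and hence some $\lambda$ dominates all the elements of $\Lambda$. The set in question consists of the elements that dominate $\lambda$.
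\end{proof}

\begin{claim}\label{nofixed}
If $U$ is a non-zero subgroup of $\widehat V$, then $\{\nu : U\subset\im B_\nu\}$ is not large.
\end{claim}

\begin{proof}
Choose $\varphi\in U$ of order $p$, and set $V':=\Ker\varphi$.
Some form of rank $2e$ has its radical not included in $V'$. By Lemma \ref{restriction}, its restriction to $V'\times V'$ has rank $2e$.
By Proposition \ref{nested} with $f=0$, the set of those $\nu$ with $\rk B_\nu^{V'}=2e$ is large.
For such a $\nu$, Lemma \ref{restriction} shows that $\varphi$ does not vanish on $\Rad B_\nu$, that is, $\varphi\notin\im B_\nu$.
\end{proof}

Fix $\nu_0$ with $\rk B_{\nu_0}=2e$, and set $R_0:=\Rad B_{\nu_0}$.
For $j\geq 1$, set $d_j:=d(R_{j-1})$, choose $\nu_j$ such that $U_j:=B_{\nu_j}R_{j-1}$ satisfies $\ell(U_j)=d_j$, and set $R_j:=R_{j-1}\cap\Rad B_{\nu_j}$.
By Claim \ref{flag}, we can also require that $\rk B_{\nu_1}=2e$.

\vskip 2mm
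\noindent\textbf{Step 1: We have $d_1\leq e$, and $d_{j+1}<d_j$ whenever $d_j>0$.}\\
By Lemma \ref{Flanders}, $R_0$ is totally isotropic for every $B_\nu$. Lemma \ref{restriction} then gives $d_1\leq e$.
Lemma \ref{Flanders}, applied to the restrictions of the maps $B_\nu$ to $R_{j-1}$, also shows that
\begin{equation}\label{inclusion}
\forall\nu\in\Lambda,\quad B_\nu R_j\subset U_j.
\end{equation}
Hence $d_{j+1}\leq d_j$. If $d_{j+1}=d_j>0$, then by Claim \ref{flag} we have $B_\nu R_j=U_j$ on a large set, contradicting Claim \ref{nofixed}.

Once $d_{j+1}=0$, the group $R_j$ lies in all the radicals, and so it is zero. Therefore
\begin{equation}\label{total}
\ell(V)=2e+d_1+d_2+\cdots.
\end{equation}

\vskip 2mm
\noindent\textbf{Step 2: If $e\geq 2$, then $(d_1,d_2)\neq(e,e-1)$.}\\
Assume the contrary. By Claim \ref{flag}, the set $\Gamma$ of those $\nu$ for which
$$\rk B_\nu=2e,\quad\ell(B_\nu R_0)=e\quad\text{and}\quad\ell(B_\nu R_1)=e-1$$
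is large. The group $W:=\im B_{\nu_0}\simeq V/R_0$ inherits a non-degenerate alternating form from $B_{\nu_0}$.
By Lemma \ref{Flanders}, it includes every $B_\nu R_0$.

Let $\nu\in\Gamma$. We show that $B_\nu R_0$ is its own orthogonal in $W$.
Set $S_\nu:=R_0+\Rad B_\nu$. By Lemma \ref{Flanders}, this group is totally isotropic for both $B_\nu$ and $B_{\nu_0}$.
Moreover $\ell(S_\nu/\Rad B_\nu)=e$, and the two radicals have the same order, so that $\ell(S_\nu/R_0)=\ell(V/S_\nu)=e$.
Hence $B_\nu R_0$ and $B_{\nu_0}S_\nu$ are two subgroups of order $p^e$ in the annihilator of $S_\nu$, which has order $p^e$.
They are therefore equal, and the second one is its own orthogonal.

Now consider the family of the maps $T_\nu : R_0\rightarrow W/U_1$ induced by the $B_\nu$.
For $\nu\in\Gamma$, \eqref{inclusion} gives $B_\nu R_1\subset U_1$, whence $\rk T_\nu\leq 1$.
The upper-rank of this family is at most $\ell(W/U_1)=e$, so by Corollary \ref{SZ} it is attained on a large set.
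That set meets $\Gamma$, and hence $\rk T_\nu\leq 1$ for all $\nu$.
Two maps of rank $1$ with distinct kernels and distinct images have a sum of rank $2$.
Thus the non-zero maps $T_\nu$ all have the same image, or they all have the same kernel.
This leaves two cases.

\begin{itemize}
\item There is a subgroup $U^+$ of $W$, with $\ell(U^+)\leq e+1$, that includes every $B_\nu R_0$. (This covers the case where all the $T_\nu$ are zero.)
For $\nu\in\Gamma$, the group $B_\nu R_0$ then includes the orthogonal of $U^+$ in $W$.
This orthogonal is non-zero because $e\geq 2$, and Claim \ref{nofixed} is contradicted.

\item The non-zero maps $T_\nu$ have a common kernel $R'$, of index $p$ in $R_0$.
Then $R_1\subset R'$, and $B_\nu R'\subset U_1$ for all $\nu$.
If $d(R')=e$, then $B_\nu R'=U_1$ on a large set, which Claim \ref{nofixed} forbids. Hence $d(R')\leq e-1$.
The restriction of $B_{\nu_1}$ to $R'$ has kernel $R_1$ and rank $e-1$, so its rank is the greatest possible one.
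By Lemma \ref{Flanders}, we have $B_\nu R_1\subset B_{\nu_1}R'$ for all $\nu$, and equality holds for $\nu\in\Gamma$.
Once more, Claim \ref{nofixed} is contradicted.
\end{itemize}

\vskip 2mm
\noindent\textbf{Step 3: Conclusion.}\\
If $e=1$, Step 1 gives $\sum_j d_j\leq 1$. If $e\geq 2$, Steps 1 and 2 show that $\sum_j d_j$ is at most $\binom e2$ when $d_1<e$,
and at most $e+\binom{e-1}2=\binom e2+1$ when $d_1=e$. In every case, \eqref{total} yields
$$\ell(V)\leq 2e+\binom e2+1=\frac{(e+1)(e+2)}2\cdot$$
This proves Proposition \ref{primitive}, and with it Theorem \ref{mainstructure}.

\begin{thebibliography}{99}

\bibitem{AL}
M.D. Atkinson and S. Lloyd,
Primitive spaces of matrices of bounded rank.
J. Austral. Math. Soc. Ser. A {\bf 30} (1981) 473--482.

\bibitem{BS}
M. Boyarchenko and M. Sabitova,
The orbit method for profinite groups and a $p$-adic analogue of Brown's theorem.
Israel J. Math. {\bf 165} (2008) 67--91.

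\bibitem{DV}
M. Duflo and M. Vergne,
Une propri\'et\'e de la repr\'esentation coadjointe d'une alg\`ebre de Lie.
C. R. Acad. Sci. Paris S\'er. A {\bf 268} (1969) 583--585.

\bibitem{Flanders}
H. Flanders,
On spaces of linear transformations with bounded rank.
J. Lond. Math. Soc. {\bf 37} (1962) 10--16.

\bibitem{GS}
J. Gonz\'alez-S\'anchez,
Kirillov's orbit method for $p$-groups and pro-$p$ groups.
Comm. Algebra {\bf 37} (2009) 4476--4488.

\bibitem{Isaacs}
I.M. Isaacs,
Character Theory of Finite Groups.
Academic Press, 1976.

\bibitem{IP1}
I.M. Isaacs and D.S. Passman,
A characterization of groups in terms of the degrees of their characters.
Pacific J. Math. {\bf 15} (1965) 877--903.

\bibitem{IP2}
I.M. Isaacs and D.S. Passman,
A characterization of groups in terms of the degrees of their characters. II.
Pacific J. Math. {\bf 24} (1968) 467--510.

\bibitem{Kazhdan}
D. Kazhdan,
Proof of Springer's hypothesis.
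Israel J. Math. {\bf 28} (1977) 272--286.

\bibitem{Khukhro}
E.I. Khukhro,
$p$-Automorphisms of Finite $p$-Groups.
London Math. Soc. Lecture Note Ser. {\bf 246}, Cambridge University Press, 1998.

\bibitem{Lazard}
M. Lazard,
Sur les groupes nilpotents et les anneaux de Lie.
Ann. Sci. \'Ecole Norm. Sup. (3) {\bf 71} (1954) 101--190.

\bibitem{LNW}
C.R. Leedham-Green, P.M. Neumann and J. Wiegold,
The breadth and the class of a finite $p$-group.
J. Lond. Math. Soc. (2) {\bf 1} (1969) 409--420.

\bibitem{Passman66}
D.S. Passman,
Groups whose irreducible representations have degrees dividing $p^2$.
Pacific J. Math. {\bf 17} (1966) 475--496.

\bibitem{Passman10}
D.S. Passman,
Character theory and group rings.
In: Character Theory of Finite Groups, Contemp. Math. {\bf 524}, Amer. Math. Soc., 2010.

\end{thebibliography}

\end{document}
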